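\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\<{\langle}
\def\>{\rangle}
\def\ot{\otimes}
\def\CC{{\mathbb C}}
\def\RR{{\rm R}}
\def\LL{{\rm L}}
\def\MM{{\rm M}}
\def\E{{\sf e}}
\def\pf{{\sf p}}
\def\HH{{\sf H}}
\def\gri{\tilde g}
\def\Id{\mathbb{I}}
\def\Per{\mathbb{P}}
\def\Qer{\mathbb{Q}}
\def\TT{\mathbb{U}}
\def\Dn#1{D^{(2)}_{#1}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\row{\mathbf{r}}
\def\col{\mathbf{c}}
\def\inn{{\rm in}}
\def\red{{\rm red}}
\def\tom{\tilde\omega}

\begin{document}

\begin{center}
\begin{Large}
{\bf On the embedding theorem for the quantum loop\\[2mm]
algebra $U_q(D^{(2)}_n)$. A proof without fusion}
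\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\noindent{\footnotesize {\bf Abstract.}
The embedding theorem of A.~Liashyk and S.~Pakuliak states that one step of the
Gaussian decomposition turns the $\LL$-operators of $U_q(\Dn{n})$ into
$\LL$-operators of $U_q(\Dn{n-1})$. We give a short proof in which the same step is
also applied to the $\RR$-matrix. Every $\RR\LL\LL$ relation with a charge conserving
$\RR$-matrix survives this operation, as long as the pivots are invertible. For the
type $\Dn{n}$ it then remains to check one identity between $2\times2$ matrices.
Neither fusion nor the Yang-Baxter equation is used.}

\tableofcontents

\section{Introduction}

A quantum affine algebra can be presented by Chevalley generators \cite{D1}, by
$\LL$-operators \cite{RS}, or by currents \cite{D2}. J.~Ding and I.~B.~Frenkel
\cite{DF} connected the last two presentations for the $A$-series through the
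Gaussian decomposition of the $\LL$-operators.

For the other classical series a submatrix of the $\LL$-operator is no longer an
$\LL$-operator of the same series, so induction on the rank needs an
{\it embedding theorem}. N.~Jing, M.~Liu and A.~Molev proved such theorems for the
Yangians \cite{JLM1} and the quantum affine algebras \cite{JLM2,JLM3} of the $B$, $C$
and $D$ series. A.~Liashyk and S.~Pakuliak extended them to the twisted $A$-series in
\cite{LP1} and to $U_q(\Dn{n})$ in \cite{LP2}. The last result,
\cite[theorem~4.1]{LP2}, is the subject of the present paper.

The standard method, introduced in \cite{JLM1}, is fusion. The new $\LL$-operator is
rewritten through quantum minors of size two. The $\RR\LL\LL$ relation for these
minors involves four auxiliary spaces, and it is simplified using the Yang-Baxter
equation. For $\Dn{n}$ this requires formulas for products of three and of four
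$\RR$-matrices, with the indices $n$ and $n+1$ treated separately at each stage
\cite[section~4 and appendix~C]{LP2}. We know of no other proof for this type. In the
orthosymplectic case the $\RR$-matrix may be singular at the fusion point. This was
first bypassed by a direct linear-algebraic argument \cite{M,FT}. Recently K.~Hong and
A.~Tsymbaliuk \cite{HT} gave a more conceptual proof, which restores the fusion
argument by keeping track of residues.

Our proof stays in the two auxiliary spaces of the original $\RR\LL\LL$ relation and
consists of two statements.
\begin{itemize}
\item If an $\RR$-matrix conserves charge, one step of Gaussian elimination can be
applied to each of the three factors in the $\RR\LL\LL$ relation, and the relation
remains true (proposition~\ref{general}). This holds for matrices over any ring.
\item This step sends the $\RR$-matrix of $U_q(\Dn{n})$ to that of $U_q(\Dn{n-1})$
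(lemma~\ref{Rred}). This is a computation with $2\times2$ matrices.
\end{itemize}
We do not use quantum minors, the Yang-Baxter equation, unitarity, or crossing
symmetry. Only definitions are taken from \cite{LP2}.

The closest earlier use of these ideas known to us is by A.~J.~Gerrard \cite{G}. He
combined charge conservation with the block Gaussian decomposition of rational
$\RR$-matrices. He showed that the diagonal blocks solve the Yang-Baxter equation, and
he derived the relations of the nested Bethe ansatz, including RTT relations for
diagonal blocks of the monodromy matrix. The first step in our proof of
proposition~\ref{general} is an elementary matrix counterpart of the known
triangularity of the coproduct, see \cite{Da} and \cite[section~3]{G}. Schur
complements over a noncommutative ring belong to the theory of quasideterminants
\cite{GR}.

Section~\ref{R-matrix} recalls the $\RR$-matrix and brings it to a form in which the
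parameter $\xi$ enters through a single $2\times2$ matrix. Section~\ref{Algebra}
defines the algebra and records how Gaussian elimination acts on a product.
Section~\ref{embed} contains the two statements above and the embedding theorem.

\section{$\RR$-matrix}\label{R-matrix}

Fix a nonzero complex number $q$ and a root $q^{1/4}$, which defines all fractional
powers below. One may equally take $q$ to be an indeterminate and adjoin $q^{1/4}$ to
the ground field. For $n\geq1$ put
\[
N=2n,\quad i'=N+1-i,\quad \xi=q^{1-n},\quad
\gamma_q=q-q^{-1},\quad \alpha_q=q-2+q^{-1},
\]
\[
\bar\imath=\begin{cases}
n-\frac12-i,& i<n,\\ 0,& i=n,n+1,\\ n+\frac32-i,& i>n+1,
\end{cases}
\qquad\qquad
\sigma_{ij}=\begin{cases}
q-1,& i=j,\\ 0,& i<j,\\ \gamma_q,& i>j.
\end{cases}
\]
We write $|i\>$ for the standard basis of $\CC^N$, $\E_{ij}=|i\>\<j|$ for the matrix
units, and $|i,j\>=|i\>\ot|j\>$. The identity matrix is $\Id$, the permutation is
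$\Per=\sum_{i,j}\E_{ji}\ot\E_{ij}$, and $X_1=X\ot\Id$, $X_2=\Id\ot X$. Set
\[
f(u,v)=\frac{qu-q^{-1}v}{u-v},\qquad \gri(u,v)=\frac{\gamma_q v}{u-v},\qquad
\pf_{ij}(u,v)=\gri(u,v)+\sigma_{ij}.
\]
Thus $\pf_{ij}(u,v)$ equals $f(u,v)-1$, $\gamma_qv/(u-v)$ and $\gamma_qu/(u-v)$ for
$i=j$, $i<j$ and $i>j$ respectively. Define
\begin{align*}
\Per(u,v)&=\sum_{i,j=1}^N\pf_{ij}(u,v)\ \E_{ji}\ot\E_{ij},\\
\Qer^{\rm J}(u,v)&=\sum_{i,j=1}^N q^{\bar\imath-\bar\jmath}\,\pf_{ji}(v\xi,u)\
\E_{i'j'}\ot\E_{ij}-\alpha_q\sum_{i=n,n+1}\E_{i'i'}\ot\E_{ii}.
\end{align*}
Let $U$ exchange $|n\>$ and $|n+1\>$, and let $\TT$ act on the span of these two
vectors as $a_++a_-U$, where $a_\pm=\frac12q^{-1/4}(1\pm\xi^{-1/2})$. Both matrices
fix the other basis vectors. The $\RR$-matrix of \cite[section~2]{LP2} is
\begin{equation}\label{Rdef}
\RR(u,v)=\TT_1\TT_2\ \RR^{\rm J}(u,v)\ \TT_1^{-1}\TT_2^{-1},
\end{equation}
where
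\begin{equation}\label{RJ}
\begin{split}
\RR^{\rm J}(u,v)&=\frac12\Big(\Id\ot\Id+\Per(u,v)+\Qer^{\rm J}(u,v)\Big)\\
&\quad+\frac12\,U_1\Big(\Id\ot\Id+\Per(-u,v)+\Qer^{\rm J}(-u,v)\Big)U_1.
\end{split}
\end{equation}
The superscript refers to M.~Jimbo \cite{J}. We take \eqref{Rdef} and \eqref{RJ} as
the definition.

To isolate the dependence on $\xi$, introduce the matrices
\begin{equation}\label{Cdef}
\begin{split}
C&=\Id\ot\Id+\sum_{i,j}\sigma_{ij}\,\E_{ji}\ot\E_{ij}
+\sum_{i,j}q^{\bar\imath-\bar\jmath}\sigma_{ji}\,\E_{i'j'}\ot\E_{ij}\\
&\quad-\alpha_q\sum_{i=n,n+1}\E_{i'i'}\ot\E_{ii},\\
\HH(u,v)&=\frac12\big(C+\gri(u,v)\Per\big)
+\frac12\,U_1\big(C+\gri(-u,v)\Per\big)U_1,
\end{split}
\end{equation}
and the vectors and covectors
\begin{align*}
|\omega\>&=\sum_i q^{\bar\imath}\,|i',i\>,&
|\omega_\pm\>&=\tfrac12(1\pm U_1)|\omega\>,\\
\<\tom|&=\sum_j q^{-\bar\jmath}\,\<j',j|,&
\<\tom_\pm|&=\tfrac12\<\tom|(1\pm U_1).
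\end{align*}
Let $\Theta$ be the diagonal matrix with $q^{-1/4}$ in the positions $n,n+1$ and $1$
elsewhere.

\begin{prop}\label{form}
We have $\RR(u,v)=\Theta_1\Theta_2\,\cR(u,v)\,\Theta_1^{-1}\Theta_2^{-1}$ with
\begin{equation}\label{cR}
\cR(u,v)=\HH(u,v)+\sum_{a,b=\pm}G_{ab}(\xi)\,|\omega_a\>\<\tom_b|,
\end{equation}
where, with rows and columns in the order $+,-$,
\[
G(\xi)=\frac{\gamma_q u}{\Delta(\xi)}
\begin{pmatrix}u&\xi^2v\\ v&u\end{pmatrix},\qquad \Delta(\xi)=\xi^2v^2-u^2.
\]
\end{prop}

\begin{proof}
The first bracket in \eqref{RJ} is
$C+\gri(u,v)\Per+\gri(v\xi,u)|\omega\>\<\tom|$, and
$\gri(v\xi,u)=\gamma_qu(u+\xi v)/\Delta(\xi)$. Hence $\RR^{\rm J}(u,v)$ is the right
hand side of \eqref{cR} with $G(\xi)$ replaced by
\begin{equation}\label{GJ}
\frac{\gamma_q u}{\Delta(\xi)}\begin{pmatrix}u&\xi v\\ \xi v&u\end{pmatrix}.
\end{equation}
Write $\TT=\Theta S$, where $S=\frac12(1+U)+\frac12\xi^{-1/2}(1-U)$. Since
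$U_1|\omega\>=U_2|\omega\>$ and $\<\tom|U_1=\<\tom|U_2$, both $U_1$ and $U_2$ act on
$|\omega_\pm\>$ and $\<\tom_\pm|$ by $\pm1$. So conjugation by $S_1S_2$ multiplies
$|\omega_-\>$ by $\xi^{-1}$, multiplies $\<\tom_-|$ by $\xi$, and fixes
$|\omega_+\>$ and $\<\tom_+|$. This turns \eqref{GJ} into $G(\xi)$.

It remains to see that $S_1S_2$ commutes with $\HH(u,v)$. It commutes with $\Per$ and
with $U_1$. Conjugation of $C$ by $U_1U_2$ exchanges the labels $n$ and $n+1$. This
exchange respects $i\mapsto i'$ and $\bar\imath$, and it preserves $\sigma_{ij}$
unless $\{i,j\}=\{n,n+1\}$. The terms of $C$ with $\{i,j\}=\{n,n+1\}$ add up to
\[
\gamma_q\big(\E_{n,n+1}\ot\E_{n+1,n}+\E_{n+1,n}\ot\E_{n,n+1}\big),
\]
which is also invariant. Therefore $C+U_1CU_1$ commutes with $U_1U_2$ as well as with
$U_1$. It then commutes with $U_2$, and hence with $S_1S_2$.
\end{proof}

\subsection{Properties of the $\RR$-matrix}\label{props}

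Let $n\geq2$. We call the indices $1<i<N$ {\it inner}, and define the {\it charge} of
an index by
\[
d(1)=0,\qquad d(i)=1\quad\mbox{for inner } i,\qquad d(N)=2.
\]
A matrix $R$ on the tensor square will be written as
$R=\sum_{i,j}R_{i,j}\ot\E_{ij}$, so that each $R_{i,j}$ is an $N\times N$ matrix in
the first space. We say that $R$ {\it conserves charge} if
\begin{equation}\label{charge}
\<k,i|R|l,j\>=0\quad\mbox{unless}\quad d(k)+d(i)=d(l)+d(j).
\end{equation}
Two properties of $\RR(u,v)$ are needed.
\begin{itemize}
\item {\it Charge conservation.} The operators $\E_{ji}\ot\E_{ij}$ conserve charge,
and so do $\E_{i'j'}\ot\E_{ij}$ because $d(i)+d(i')=2$. The matrices $U$ and $\TT$
mix only inner indices. Hence $\RR(u,v)$ conserves charge.

\item {\it Diagonal corner.} In the first bracket of \eqref{RJ}, the coefficient of
$\E_{11}$ in the second space is ${\rm diag}(f(u,v),1,\ldots,1,f(v\xi,u))$. This
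matrix commutes with $U$ and $\TT$. Taking its even part in $u$ gives
\begin{equation}\label{corner}
\RR(u,v)_{1,1}={\rm diag}\big(f(u^2,v^2),1,\ldots,1,f(v^2\xi^2,u^2)\big).
\end{equation}
\end{itemize}

\section{Algebra $U_q(\Dn{n})$ and its $\LL$-operators}\label{Algebra}

Following \cite[section~3]{LP2}, let $\cA=U_q(\Dn{n})$ be the unital algebra
generated by the coefficients of the series
\[
\LL^\pm_{i,j}(u)=\sum_{m\geq0}\LL^\pm_{i,j}[\pm m]\,u^{\mp m},\qquad 1\leq i,j\leq N.
\]
These series are the entries of the $\LL$-operators $\LL^\pm(u)$. The relations are
\begin{equation}\label{zero}
\begin{gathered}
\LL^+_{j,i}[0]=\LL^-_{i,j}[0]=0\quad\mbox{for } i<j,\\
\LL^+_{i,i}[0]\,\LL^-_{i,i}[0]=\LL^-_{i,i}[0]\,\LL^+_{i,i}[0]=1,
\end{gathered}
\end{equation}
and
\begin{equation}\label{RLL}
\RR(u,v)\,\LL^\mu_1(u)\,\LL^\rho_2(v)=\LL^\rho_2(v)\,\LL^\mu_1(u)\,\RR(u,v),
\qquad\mu,\rho=\pm.
\end{equation}
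The entries of $\RR(u,v)$ are rational functions of $v/u$, regular at $0$ and
$\infty$. They are expanded in $v/u$ if $(\mu,\rho)=(+,-)$, in $u/v$ if
$(\mu,\rho)=(-,+)$, and in either ratio if $\mu=\rho$.

In each case \eqref{RLL} is an equality of matrices over a ring $\cA^{\mu\rho}$ of
power series in two variables:
\begin{equation}\label{rings}
\begin{aligned}
\cA^{+-}&=\cA[[u^{-1},v]],&\qquad \cA^{++}&=\cA[[v^{-1},v/u]],\\
\cA^{-+}&=\cA[[u,v^{-1}]],& \cA^{--}&=\cA[[u,v/u]].
\end{aligned}
\end{equation}
If $\mu=\rho$ and the expansion is in $u/v$, exchange $u$ and $v$ in the right
column. The entries of $\RR(u,v)$ are central in $\cA^{\mu\rho}$. The series
$\LL^\mu_{1,1}(u)$ and $\LL^\rho_{1,1}(v)$ are invertible there by \eqref{zero}. So is
the matrix \eqref{corner}, whose diagonal entries have constant terms $1$ or
$q^{\pm1}$.

\subsection{Gaussian coordinates}

In the convention of \cite{LP2} the Gaussian coordinates are defined by
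\[
\LL^\pm_{i,j}(u)=\sum_{\ell\leq\min(i,j)}
{\rm F}^\pm_{j,\ell}(u)\,k^\pm_\ell(u)\,{\rm E}^\pm_{\ell,i}(u),\qquad
{\rm F}^\pm_{\ell,\ell}(u)={\rm E}^\pm_{\ell,\ell}(u)=1.
\]
Dropping the term $\ell=1$ and keeping only inner indices gives the matrices
$\MM^\pm(u)$ of the embedding theorem:
\begin{equation}\label{Mdef}
\MM^\pm_{i,j}(u)=\LL^\pm_{i,j}(u)
-\LL^\pm_{1,j}(u)\,\LL^\pm_{1,1}(u)^{-1}\,\LL^\pm_{i,1}(u),\qquad 1<i,j<N.
\end{equation}

We will need one step of Gaussian elimination over an arbitrary unital ring. An
$N\times N$ matrix $X$ with invertible $X_{1,1}$ has a unique factorization
\begin{equation}\label{Gauss}
X=\begin{pmatrix}1&0\\ \col_X&1\end{pmatrix}
\begin{pmatrix}X_{1,1}&0\\ 0&X^\circ\end{pmatrix}
\begin{pmatrix}1&\row_X\\ 0&1\end{pmatrix}
\end{equation}
with blocks of sizes $1$ and $N-1$. The column $\col_X$ has entries
$X_{i,1}X_{1,1}^{-1}$, the row $\row_X$ has entries $X_{1,1}^{-1}X_{1,j}$, and
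$X^\circ$ is the Schur complement
\begin{equation}\label{Schur}
X^\circ_{i,j}=X_{i,j}-X_{i,1}X_{1,1}^{-1}X_{1,j},\qquad 2\leq i,j\leq N.
\end{equation}
Formula \eqref{Mdef} is \eqref{Schur} for the opposite multiplication.

\begin{lemma}\label{product}
If $X_{1,1}$, $Y_{1,1}$ and $1+\row_X\col_Y$ are invertible, then $(XY)_{1,1}$ is
invertible and
\begin{equation}\label{prod}
(XY)^\circ=X^\circ\Big(1-\col_Y\,(1+\row_X\col_Y)^{-1}\,\row_X\Big)Y^\circ.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Gauss},
\[
XY=\begin{pmatrix}X_{1,1}&0\\ \ast&X^\circ\end{pmatrix}Z
\begin{pmatrix}Y_{1,1}&\ast\\ 0&Y^\circ\end{pmatrix},\qquad
Z=\begin{pmatrix}1+\row_X\col_Y&\row_X\\ \col_Y&1\end{pmatrix}.
\]
Factor $Z$ as in \eqref{Gauss} and collect the diagonal blocks in the middle. This
gives a factorization \eqref{Gauss} of $XY$ with the middle factor
${\rm diag}(X_{1,1}Z_{1,1}Y_{1,1},\,X^\circ Z^\circ Y^\circ)$. The bracket in
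\eqref{prod} is $Z^\circ$.
\end{proof}

\section{Embedding of $U_q(\Dn{n-1})$ into $U_q(\Dn{n})$}\label{embed}

Let $\cB$ be a unital ring and let $\cM$ be the ring of $N\times N$ matrices over
$\cB$. Write $X^\inn$ for the submatrix of $X$ with inner row and column indices. For
$A\in\cM$ with invertible $A_{1,1}$ put
\[
A^\red=(A^\circ)^\inn.
\]
We regard $R=\sum R_{i,j}\ot\E_{ij}$ as an $N\times N$ matrix with entries
$R_{i,j}\in\cM$. If $R_{1,1}$ is invertible in $\cM$, then \eqref{Schur} defines
$R^\circ_{i,j}\in\cM$, and we put
\[
R^\red=\sum_{1<i,j<N}(R^\circ_{i,j})^\inn\ot\E_{ij}.
\]

\begin{prop}\label{general}
Let $A,B\in\cM$, and let $R$ conserve charge. Assume that $A_{1,1}$, $B_{1,1}$ and
$R_{1,1}$ are invertible. If $R\,B_2\,A_1=A_1\,B_2\,R$, then
\begin{equation}\label{reduced}
R^\red\,B^\red_2\,A^\red_1=A^\red_1\,B^\red_2\,R^\red.
\end{equation}
\end{prop}

\begin{proof}
Grade $\cM$ by giving degree $d(k)-d(l)$ to the position $(k,l)$. Let $\cM_+$ and
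$\cM_-$ be the sums of the components of positive and of negative degree. For blocks
of sizes $1,N-2,1$ these are the strictly lower and the strictly upper block
triangular matrices, so their elements are nilpotent. The elements of degree zero are
the block diagonal matrices.

By \eqref{charge}, $R_{i,j}$ is homogeneous of degree $d(j)-d(i)$. Hence so is
$R^\circ_{i,j}$, the entries of $\row_R$ lie in $\cM_+$, and the entries of $\col_R$
lie in $\cM_-$. As a matrix over $\cM$, $B_2$ has the entries $B_{i,j}\Id$, all of
degree zero.

{\it Elimination in the second space.}
Lemma~\ref{product}, over the ring $\cM$, applies to $RB_2$ and to $B_2R$, because
$\row_R\col_{B_2}\in\cM_+$ and $\row_{B_2}\col_R\in\cM_-$ are nilpotent. The bracket in
\eqref{prod} differs from the identity by a matrix with entries in $\cM_+$ in the
first case, and in $\cM_-$ in the second. Fix inner $i$ and $j$. The elements
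$R^\circ_{i,k}$ and $R^\circ_{k,j}$ have degree zero for inner $k$, while
$R^\circ_{i,N}\in\cM_+$ and $R^\circ_{N,j}\in\cM_-$. Therefore
\begin{equation}\label{xy}
\begin{aligned}
x&:=(RB_2)^\circ_{i,j}\in x_0+\cM_+,&\qquad
x_0&=\sum_{1<k<N}R^\circ_{i,k}\,B^\circ_{k,j},\\
y&:=(B_2R)^\circ_{i,j}\in y_0+\cM_-,&
y_0&=\sum_{1<k<N}B^\circ_{i,k}\,R^\circ_{k,j},
\end{aligned}
\end{equation}
where $x_0$ and $y_0$ have degree zero.

The hypothesis says that $(RB_2)_{k,l}\,A=A\,(B_2R)_{k,l}$ for all $k,l$. The pairs
$(s,t)$ with $sA=At$ form a subring of $\cM\times\cM$. It contains $(s^{-1},t^{-1})$
together with $(s,t)$ whenever these inverses exist. So \eqref{Schur} gives
\begin{equation}\label{xAAy}
xA=Ay.
\end{equation}

{\it Elimination in the first space.}
Let $A=FKE$ be the factorization \eqref{Gauss}, so that $F\in1+\cM_+$,
$K={\rm diag}(A_{1,1},A^\circ)$ and $E\in1+\cM_-$. Then \eqref{xAAy} reads
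$(F^{-1}xF)\,K=K\,(EyE^{-1})$. By \eqref{xy} this has the form
\[
(x_0+m_+)\,K=K\,(y_0+m_-),\qquad m_\pm\in\cM_\pm.
\]
The inner rows of $m_+$ vanish outside the first column, and $K_{1,l}=0$ for $l>1$.
Hence $(m_+K)^\inn=0$. In the same way $(Km_-)^\inn=0$. Since $x_0$ and $y_0$ are
block diagonal and $K^\inn=A^\red$, we obtain
\[
x_0^\inn\,A^\red=A^\red\,y_0^\inn.
\]
This is the coefficient of $\E_{ij}$ in the second space of \eqref{reduced}.
\end{proof}

\subsection{Embedding relation for $\RR(u,v)$}

From now on a superscript $(n)$ shows the rank. The inner indices for rank $n$ are
identified with all the indices for rank $n-1$ by $i\mapsto i-1$.

\begin{lemma}\label{Rred}
For $n\geq2$ we have $\RR^{(n)}(u,v)^\red=\RR^{(n-1)}(u,v)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the coordinate projection onto the span of the vectors $|k,i\>$ with
both indices inner. These vectors have total charge $2$, and $|l,1\>$ has total
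charge $2$ only for $l=N$. So for a charge conserving matrix with scalar entries
\begin{equation}\label{pivot}
R^\red=\Pi R\,\Pi-\frac{\Pi R\,|N,1\>\,\<N,1|\,R\,\Pi}{\<N,1|R|N,1\>}.
\end{equation}

The shift $i\mapsto i-1$ respects the order of the indices, the involution
$i\mapsto i'$, the numbers $\bar\imath$, and the middle pair of indices. Hence the
inner parts of $\Theta$, $\HH(u,v)$, $|\omega_\pm\>$ and $\<\tom_\pm|$ are the same
objects for rank $n-1$. The parameter $\xi$ for rank $n-1$ is $q\xi$. Also,
\eqref{pivot} commutes with conjugation by the diagonal matrix $\Theta_1\Theta_2$. By
proposition~\ref{form}, it is enough to show that applying \eqref{pivot} to
$\cR=\cR(u,v)$ gives the inner part of \eqref{cR} with $G(q\xi)$ in place of
$G(\xi)$.

Among the terms of $C$ and $\Per$, only the second sum in $C$ connects $|N,1\>$ with
the image of $\Pi$. Since $\sigma_{1i}=0$ and $\sigma_{i1}=\gamma_q$ for $i>1$, we
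have $\Pi C|N,1\>=0$ and $\<N,1|C\,\Pi=\gamma_q\,q^{\bar1}\<\tom|\Pi$. Thus
\[
\Pi\,\HH(u,v)|N,1\>=0,\qquad
\<N,1|\HH(u,v)\,\Pi=\gamma_q\,q^{\bar1}\,\<\tom_+|\Pi.
\]
Further, $\<N,1|\omega_+\>=q^{\bar1}$, $\<\tom_+|N,1\>=q^{-\bar1}$ and
$\<N,1|\omega_-\>=\<\tom_-|N,1\>=0$. With $\Delta=\Delta(\xi)$ and
$\Delta'=\Delta(q\xi)$, formulas \eqref{cR} and \eqref{corner} give
\begin{align*}
\Pi\,\cR\,|N,1\>&=q^{-\bar1}\,\frac{\gamma_qu}{\Delta}\
\Pi\big(u\,|\omega_+\>+v\,|\omega_-\>\big),\\
\<N,1|\,\cR\,\Pi&=q^{\bar1}\,\frac{\gamma_q\xi^2v}{\Delta}\
\big(v\,\<\tom_+|+u\,\<\tom_-|\big)\Pi,\\
\<N,1|\,\cR\,|N,1\>&=f(v^2\xi^2,u^2)=\frac{\Delta'}{q\Delta}.
\end{align*}
Therefore \eqref{pivot} replaces $G(\xi)$ by
\[
\frac{\gamma_qu}{\Delta\Delta'}\left[
\Delta'\begin{pmatrix}u&\xi^2v\\ v&u\end{pmatrix}
-(q^2-1)\,\xi^2v\begin{pmatrix}uv&u^2\\ v^2&uv\end{pmatrix}\right]
=\frac{\gamma_qu}{\Delta'}\begin{pmatrix}u&q^2\xi^2v\\ v&u\end{pmatrix}.
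\]
Here we used $\Delta'-(q^2-1)\xi^2v^2=\Delta$ and $\Delta'-(q^2-1)u^2=q^2\Delta$. The
right hand side is $G(q\xi)$.
\end{proof}

\subsection{The embedding theorem}

\begin{thm}[{\cite[theorem~4.1]{LP2}}]\label{main}
Let $n\geq2$. For all $\mu,\rho=\pm$ the matrices \eqref{Mdef} over $U_q(\Dn{n})$
satisfy
\begin{equation}\label{RMM}
\RR^{(n-1)}(u,v)\,\MM^\mu_1(u)\,\MM^\rho_2(v)
=\MM^\rho_2(v)\,\MM^\mu_1(u)\,\RR^{(n-1)}(u,v),
\end{equation}
with the same rule of expansion as in \eqref{RLL}.
\end{thm}

\begin{proof}
Let $\cB$ be the ring $\cA^{\mu\rho}$ of \eqref{rings} with the opposite
multiplication. Take $A=\LL^\mu(u)$, $B=\LL^\rho(v)$ and $R=\RR^{(n)}(u,v)$. The
entries of $R$ are central, so over $\cB$ relation \eqref{RLL} reads
$RB_2A_1=A_1B_2R$. The matrix $R$ conserves charge by section~\ref{props}, and
$A_{1,1}$, $B_{1,1}$, $R_{1,1}$ are invertible as noted after \eqref{rings}. Hence
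proposition~\ref{general} gives \eqref{reduced}. Here $A^\red=\MM^\mu(u)$ and
$B^\red=\MM^\rho(v)$ by \eqref{Mdef}, and $R^\red=\RR^{(n-1)}(u,v)$ by
lemma~\ref{Rred}. In terms of the original multiplication, \eqref{reduced} is
\eqref{RMM}.
\end{proof}

\begin{remark}
By \eqref{zero}, the subtracted term in \eqref{Mdef} has no constant term. So
$\MM^\pm_{i,j}[0]=\LL^\pm_{i,j}[0]$, and $\MM^\pm(u)$ also satisfy \eqref{zero}. Thus
$\LL^\pm(u)\mapsto\MM^\pm(u)$ defines a homomorphism $U_q(\Dn{n-1})\to U_q(\Dn{n})$.
Injectivity of this map is not part of the statement of \cite[theorem~4.1]{LP2}, and
we do not discuss it.
\end{remark}

\begin{remark}
The proof by fusion requires as a preliminary step that $\LL_{1,1}$ commutes with
$\MM_{i,j}$ \cite[lemma~4.1]{LP2}. We did not use this fact, but it follows from the
same argument. In the proof of proposition~\ref{general} take
\[
x=(RB_2)_{1,1}\in R_{1,1}B_{1,1}+\cM_+,\qquad
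y=(B_2R)_{1,1}\in B_{1,1}R_{1,1}+\cM_-.
\]
Again $xA=Ay$, and the inner block of \eqref{corner} is the identity. Elimination in
the first space gives $[\LL^\rho_{1,1}(v),\MM^\mu_{i,j}(u)]=0$.
\end{remark}

\section*{Conclusion}

The embedding theorem for $U_q(\Dn{n})$ follows from charge conservation and one Schur
complement of the $\RR$-matrix. The computation also shows the role of the twist $\TT$
in \eqref{Rdef}. Elimination multiplies the ratio $G_{+-}/G_{-+}$ by $q^2$. The twist
makes this ratio equal to $\xi^2$, which changes in just this way when $n$ decreases
by one.

Proposition~\ref{general} does not refer to the type $\Dn{n}$, so for another
$\RR$-matrix satisfying its hypotheses only \eqref{pivot} has to be computed. For
example, for the matrix $1-P/u+Q/(u-\kappa)$ of the orthogonal and symplectic
Yangians, in the notation of \cite{JLM1}, the computation is
\[
\frac1{u-\kappa}-\frac{(u-\kappa)^{-2}}{1+(u-\kappa)^{-1}}=\frac1{u-(\kappa-1)}.
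\]

\end{document}
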